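\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\hTPS}{\widehat{TPS}}
\newcommand{\hMMS}{\widehat{MMS}}

\title{Optimal Domination of Feasible Shares in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to agents with additive valuations and arbitrary entitlements. Babaioff and Feige proved that every agent can be given half of every feasible share, and that no larger fraction is possible. Their polynomial time algorithm reaches only the fraction $\frac12-\varepsilon$.

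We reach exactly $\frac12$ in polynomial time. Moreover, we do so with a share that is polynomial time computable and self maximizing. The algorithm is their bidding game with one added rule: an agent who holds most of the money may call for a cut-and-choose step against two copies of all other agents. Some change to the game is necessary. We show that in the original game it is NP-hard to secure half of the value with more than half of the money. Unless P${}={}$NP, this answers their question about polynomial time strategies in the negative.
\end{abstract}

\section{Introduction}

Agents who divide indivisible goods may have different entitlements, and may also disagree on what these entitlements should guarantee. One way to settle the disagreement is to let each agent name any guarantee that could be offered consistently to everybody, and to give her a fixed fraction of it. For additive valuations the best fraction is known to be $\frac12$. This paper is about attaining it efficiently.

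\subsection{Background}

A set $\items$ of $m$ goods is to be divided among $n$ agents. Agent $i$ has an additive valuation $v_i$ and an entitlement $b_i>0$, with $\sum_i b_i=1$. A \emph{share} $s$ specifies a value $s(v,b)$, non-decreasing in $b$, that is owed to an agent with valuation $v$ and entitlement $b$. It is \emph{feasible} if every instance has an \emph{acceptable} allocation, one in which all agents get what they are owed. It is \emph{$\rho$-dominating} if $s(v,b)\ge\rho\cdot s'(v,b)$ for all feasible shares $s'$ and all $v$ and $b$.

The main theorem of Babaioff and Feige~\cite{BF24} has three parts.
\begin{itemize}
\item A polynomial time computable share, $\frac12\hTPS$, is feasible and $\frac12$-dominating.
\item No feasible share is $\rho$-dominating for $\rho>\frac12$.
\item For every $\varepsilon>0$, an allocation that gives each agent $(\frac12-\varepsilon)\hTPS$ can be found in time $2^{O(1/\varepsilon)}$ times a polynomial.
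\end{itemize}
Their allocations come from a bidding game in which entitlements serve as budgets. The loss of $\varepsilon$ has a single source. An agent who holds more than half of the money must secure half of the value, and no efficient strategy for this task was known. Whether one exists is asked in~\cite[Section 1.3.7]{BF24}.

A second gap concerns incentives. A share is \emph{self maximizing}~\cite{BF22} if misreporting never improves the worst bundle that an agent must accept. It is \emph{nice} if in addition it does not depend on the names of the items. For chores, the optimal share of~\cite{BF24} is nice. For goods, $\frac12\hTPS$ is not (see Section~\ref{sec:model}).

\subsection{Our Results}

Our main result closes both gaps, with no loss in the ratio.

\begin{theorem}\label{thm:main}
For additive valuations over goods and arbitrary entitlements, there is a feasible share with the following properties.
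\begin{enumerate}
\item It is at least $\frac12\hTPS$, and hence it is $\frac12$-dominating.
\item Its value and an acceptable allocation can both be computed in polynomial time.
\item It is nice.
\end{enumerate}
Moreover, there is a polynomial time mechanism in which every agent has a polynomial time strategy that guarantees her this share, however the other agents play.
\end{theorem}

The ratio is optimal even with unlimited computation. A reader interested only in computing a $\frac12\hTPS$ allocation needs just Sections~\ref{sec:model}--\ref{sec:simple}.

Our mechanism differs from the bidding game by essentially one rule. The second result shows that the original game cannot be used in its place.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time strategy in the bidding game guarantees $\frac12 v(\items)$ to every agent with an integer additive valuation $v$ and a rational entitlement $b>\frac12$. This holds even for two agents, and even if only the first bid has to be computed.
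\end{theorem}

The share that gives $v(\items)$ if $b>\frac12$, and $0$ otherwise, is feasible. So Theorem~\ref{thm:hard} excludes polynomial time strategies in the original game for \emph{every} $\frac12$-dominating share. It was shown in~\cite{BF24} that optimal play is NP-hard, because two optimal players with equal budgets produce a most balanced partition. That argument does not apply here, since a bundle of value $\frac12v(\items)$ or more is trivial to find.

\subsection{Overview of Our Techniques}

\paragraph{Duplicating the rivals.}
Suppose that one agent holds more money than all others together. Remove her, and replace each other agent by two copies, each with the full budget of the original. Every copy now faces less money than the original did, so its bidding strategy still works. The game among the copies therefore produces two disjoint solutions for the other agents. The removed agent discards the solution that is less valuable to her and keeps all other items, which are worth at least half of the total. Duplication may recur, but the number of players stays small, because a player with too little money has no guarantee to protect.

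\paragraph{Hardness from the first bid.}
With a budget barely above $\frac12$, a safe first bid is essentially unique. It reveals, to exponential precision, the budget that is needed to collect a given value from the remaining items. We show that this budget jumps exactly at the subset sums, and that the jumps are large enough to detect.

\paragraph{A nice share.}
We restrict bids to a grid of polynomial size. The value of the restricted game can be computed exactly, and as a max-min value it is self maximizing. The work is to show that the grid costs nothing in the ratio, although the ratio has no slack. One situation cannot be handled on the grid in our analysis, and for it we use a second, explicit guarantee that is compatible with the first.

\subsection{Related Work}

The maximin share (MMS) is due to Budish~\cite{Bud11}. Domination and self maximization were introduced, for equal entitlements, in~\cite{BF22}. That paper also shows that shares defined as the worst outcome of a picking order are self maximizing, and Section~\ref{sec:nice} uses the same principle. The truncated proportional share (TPS) and the bidding game are from~\cite{BEF22,BEF21}. Replacing the items by the sorted list of their values goes back to~\cite{BL16}.

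We borrow two ingredients from~\cite{BF24}. One is the treatment of single items and of pairs of items that reach the target (Cases 1 and 3 of Lemma~\ref{lem:simple}). The other is the recursion for threshold budgets in Section~\ref{sec:hard}, which is an instance of the theory of poorman bidding games~\cite{LLPSU99}. Cut-and-choose is classical. The observation that one of two disjoint outcomes for the rivals leaves half of the value is also central to randomized allocations for subadditive valuations~\cite{Fei09,FF26}. We use it here in a deterministic and recursive way.

Work subsequent to~\cite{BF24} has improved the approximation of the MMS for equal entitlements~\cite{HZ25,LS26,FF26}, and of the AnyPrice share for arbitrary entitlements~\cite{FR26}. These results do not give domination for arbitrary entitlements. We know of no earlier improvement of the ratio $\frac12-\varepsilon$.

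\section{Model and Preliminaries}\label{sec:model}

Item values are non-negative rationals, entitlements are positive rationals, and all are given in binary. Items that our procedures leave unallocated may be handed out arbitrarily. When we discuss a single agent, we write $u_1\ge\dots\ge u_m$ for her item values and put $k=\lfloor 1/b\rfloor$. Note that $1-b<kb$.

\subsection{Shares}

The share $\hMMS(v,b)$ is the largest $z$ such that $\items$ can be split into $k$ bundles of value at least $z$ each. The share $\hTPS(v,b)$ is the largest $z$ with $\sum_j\min(u_j,z)=kz$. It is $0$ if $k>m$. We use the following known facts.

\begin{proposition}[\cite{BF24,BEF21}]\label{prop:known}
For additive valuations over goods, every feasible share $s$ satisfies $s(v,b)\le\hMMS(v,b)\le\hTPS(v,b)$. The share $\hTPS$ is computable in polynomial time.
\end{proposition}

A share $s$ is \emph{self maximizing} if for all $v$, $v'$ and $b$,
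\begin{equation}\label{eq:sm}
\min\{v(S): v'(S)\ge s(v',b)\}\ \le\ \min\{v(S): v(S)\ge s(v,b)\}.
\end{equation}
The share $\frac12\hTPS$ violates (\ref{eq:sm}). For $b=\frac12$ and $v=(4,3,3,3,3)$, the right side is $4$. The report $v'=(1,1,1,1,1)$ makes only bundles of two or more items acceptable, so the left side is $6$.

\subsection{The Bidding Game and the Reduced Game}

In the \emph{bidding game}, agent $i$ starts with budget $b_i$. In each round every agent bids at most her remaining budget. A highest bidder pays her bid and takes a remaining item of her choice. A strategy \emph{guarantees} a value if it obtains this value for all strategies of the others and all ways of breaking ties.

We analyze strategies in a simpler game, in which an agent sees only whether she wins or loses.

\begin{definition}
A position $(L,\beta,a)$ of the \emph{reduced game} consists of a non-increasing list $L$ of non-negative numbers, a budget $\beta\ge0$, and a bound $a>0$. In a round, the agent bids some $x\in[0,\beta]$ for the first entry of $L$, and an opponent picks one of two outcomes.
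\begin{itemize}
\item She \emph{wins}. She collects the entry, and $\beta$ decreases by $x$.
\item She \emph{loses}. This is allowed only if $x<a$, and then $a$ decreases by $x$.
\end{itemize}
The entry is then deleted. Whenever $a\le\beta$, the agent may \emph{call} instead of bidding. She then collects half of the sum of $L$, and the game ends. A strategy \emph{secures} $t$ if she collects at least $t$ in every play.
\end{definition}

The number $a$ is a strict upper bound on the money of the rivals, so the agent's losing bids add up to less than $a$. Scaling $\beta$ and $a$ together does not change the game, and decreasing $a$ only helps the agent. Her \emph{initial position} is $((u_1,\dots,u_m),\,b,\,kb)$.

\section{The Bidding Game with Calls}\label{sec:mech}

The mechanism is a recursive procedure. Its input is a set $R$ of items and a set of \emph{players} with budgets, each controlled by some agent. Its output is a family of disjoint subsets of $R$, one for each player. Initially $R=\items$, and each agent controls one player, whose budget is her entitlement.

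\begin{enumerate}
\item \emph{Dismissal.} Let $B$ be the total budget. Every player with budget at most $B/(|R|+1)$ leaves with no further items. Stop if no player is left, as is always the case when $R=\emptyset$.
\item \emph{Call.} A player $i$ whose budget exceeds the total budget of the other remaining players may call. If she does, replace every other remaining player $j$ by two copies $j^1,j^2$, each with the budget and the controller of $j$. Run the procedure on $R$ and the copies, without $i$. For $c\in\{1,2\}$, let $X^c$ be the union of the bundles of the copies $j^c$. Player $i$ selects $c$ and gets $R\setminus X^c$, and every $j$ gets the bundle of $j^c$.
\item \emph{Bidding.} If there is no call, play one round of the bidding game. Then run the procedure on the remaining items and budgets.
\end{enumerate}

\begin{lemma}\label{lem:mech}
The mechanism has $O(m)$ steps, each involving at most $\max(n,2m)$ players. If an agent has a strategy that secures $t$ from her initial position in the reduced game, then she has a strategy in the mechanism that guarantees value $t$. If the first strategy runs in polynomial time, then so does the second.
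\end{lemma}

\begin{proof}
At most $|R|$ players survive a dismissal, so a call creates at most $2m$ players. After a call, the players come in pairs with equal budgets, and the two members of a pair are dismissed together or not at all. Hence the next step cannot be another call. Every invocation makes at most one recursive invocation, and every bidding round removes an item. This proves the first claim.

For the second claim, each player of the agent maintains a play of the reduced game and follows the given strategy. A copy inherits the play of its original. On winning a round, the player takes the best remaining item. After collecting $t$ in the reduced game, she bids $0$ and never calls. Until then we maintain the following invariant for her position $(L,\beta,a)$:
\begin{quote}
$L$ consists of the last $|R|$ entries of $(u_1,\dots,u_m)$, her budget is $\beta$, and the other players together hold less than $a$.
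\end{quote}
The invariant holds initially because $1-b<kb$. Any set of $|R|$ items, sorted by value, is entrywise at least $L$. So an item that she wins is worth at least the entry that she collects, and $v(R)$ is at least the sum of $L$.

\emph{Bidding.} If she loses with bid $x$, the winner pays at least $x$. Thus $x<a$, and the others now hold less than $a-x$. A win clearly preserves the invariant.

\emph{A call by another player $i$.} Let $B$ be the total budget at the time of the call, and let $\beta_i>B/2$ be the budget of $i$. Each copy of our player faces a total of $2(B-\beta_i)-\beta$. This is less than $B-\beta$, the total that the original faced. So the invariant holds for both copies.

\emph{Her own call.} If $a\le\beta$, the invariant shows that the mechanism permits the call. The sets $X^1$ and $X^2$ are disjoint, so one of $R\setminus X^1$ and $R\setminus X^2$ is worth at least $\frac12v(R)$. She selects it.

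\emph{Dismissal.} The dismissal of other players preserves the invariant. We claim that she is not dismissed before collecting $t$. If $a>|L|\beta$, the opponent in the reduced game can make her lose all remaining rounds, and $a>\beta$ then holds as long as an entry remains. She would collect nothing more, although her strategy secures $t$. Hence $a\le|R|\beta$, and by the invariant $B<(|R|+1)\beta$.

Whichever copies are selected, the agent's final bundle comes from a single play of the reduced game in which she collected at least $t$. Her work consists of following the given strategy for polynomially many players.
\end{proof}

\section{A Polynomial Time Strategy for $\frac12\hTPS$}\label{sec:simple}

For a target $t>0$, let the \emph{weight} of an entry $u$ be $2$ if $u\ge t$, and $u/t$ otherwise. Let $\omega_t(L)$ be the total weight of $L$. For a positive integer $k$, a position $(L,\beta,a)$ is \emph{$k$-good for $t$} if
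\[
a\le k\beta\qquad\text{and}\qquad \omega_t(L)\ge 2k .
\]
The weight of $u$ is at least $\min(u,2t)/t$. Hence the initial position is $k$-good for $t=\frac12\hTPS(v,b)$, whenever this number is positive.

\begin{lemma}\label{lem:simple}
From a position that is $k$-good for $t$, some polynomial time strategy secures $t$.
\end{lemma}

\begin{proof}
We use induction on the length of $L=(u_1,u_2,\dots)$. Scale so that $t=\beta=1$.

\medskip\noindent\emph{Case 1: $u_1\ge1$.} Bid $1$. A win suffices. A loss is possible only if $k\ge2$, and it leads to a $(k-1)$-good position.

\medskip\noindent In the remaining cases all entries are below $1$, so their sum is at least $2k$.

\medskip\noindent\emph{Case 2: $k=1$.} Call.

\medskip\noindent\emph{Case 3: $k\ge2$ and $u_2+u_3\ge1$.} Bid $\frac12$ in each of the next two rounds. Two wins suffice, and two losses lead to a $(k-1)$-good position. After one win and one loss, it suffices to collect a further $s=1-u_2\in(0,\frac12]$. The budget is now $\frac12$, and $a\le k-\frac12$. We show that the position is $(2k-1)$-good for $s$.

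Let $g$ be the number of remaining entries that are at least $s$. As $u_3\ge s$, we have $g\ge1$. If $g\ge2k-1$, these entries alone have enough weight. Otherwise $2k-2-g\ge0$, and the other remaining entries sum to at least
\[
2k-1-(g+1)(1-s)=(2k-2-g)+(g+1)s .
\]
Since $1/s\ge2$, the total weight is at least $2g+2(2k-2-g)+(g+1)\ge4k-2$.

\medskip\noindent\emph{Case 4: $k\ge2$ and $u_2+u_3<1$.} Bid $\frac23u$ on each entry $u$ until the target is reached. There is one exception, treated below: $u_1+u_2>\frac32$ and the agent wins the first round.

Suppose that the exception does not occur. A bid is affordable if the amount collected so far plus the current entry is at most $\frac32$. This holds in the first two rounds. It also holds later, because she has collected less than $1$ and the entries are below $\frac12$. If she missed the target, the lost entries would sum to more than $2k-1$. Her losing bids would then exceed $\frac23(2k-1)\ge k$, which is not allowed.

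In the exceptional case her budget is above $\frac13$, and she still needs $t'=1-u_1$. We show that the position is $3k$-good for $t'$. Put $s=1-u_2$ and $z=\max(t',s/2)$. Since $t'\le s$ and $t'+s<\frac12$, we have $z<\frac14$ and $t'+s\ge2z$. The entry $u_2$ has weight $2$. Every later entry $u$ is below $s$, so its weight is at least $u/z$. The later entries sum to at least $2k-2+t'+s$. Hence the total weight is at least
\[
2+\frac{2k-2+2z}{z}\ \ge\ 8k-4\ \ge\ 6k .
\]

\medskip
In unscaled terms, the target changes only by subtracting an entry, and the budget is multiplied at most $m$ times by a rational of polynomial size. So all bids have polynomial size and are computable in polynomial time.
\end{proof}

Lemmas~\ref{lem:mech} and~\ref{lem:simple}, together with Proposition~\ref{prop:known}, give the following.

\begin{corollary}\label{cor:tps}
An allocation that gives every agent at least $\frac12\hTPS$, and hence at least half of every feasible share, can be computed in polynomial time.
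\end{corollary}

\section{The Bidding Game without Calls}\label{sec:hard}

\subsection{Threshold Budgets}

For $0\le\ell\le h\le1$, let $\varphi(h,\ell)=h/(1+h-\ell)$. For the empty list, put $T(\emptyset,t)=0$ if $t\le0$, and $T(\emptyset,t)=1$ otherwise. For a list $L$ with first entry $u$ and tail $L'$, put
\[
T(L,t)=\varphi(h,\ell),\qquad\text{where } h=T(L',t)\text{ and }\ell=T(L',t-u).
\]
Direct calculation gives $\varphi(1-\ell,1-h)=1-\varphi(h,\ell)$, and
\begin{align}
\varphi(h^+,\ell)-\varphi(h,\ell)&=\frac{(h^+-h)(1-\ell)}{(1+h^+-\ell)(1+h-\ell)},\label{eq:d1}\\
\varphi(h,\ell^+)-\varphi(h,\ell)&=\frac{h\,(\ell^+-\ell)}{(1+h-\ell^+)(1+h-\ell)}.\label{eq:d2}
\end{align}
So $\varphi$ is non-decreasing in both arguments. By induction, $T(L,t)$ lies in $[0,1]$ and is non-decreasing in $t$. In particular $\ell\le h$, so the definition is valid.

The next lemma restates, in the form that we need, the analysis in~\cite[Section 4.3]{BF24}.

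\begin{lemma}\label{lem:thr}
Let $L$ be a list with sum $W$.
\begin{enumerate}
\item If $\beta/(\beta+a)\ge T(L,t)$, then a strategy without calls secures $t$ from $(L,\beta,a)$.
\item Label the remaining rounds of a two-agent bidding game by the entries of $L$. If the agent holds less than a $T(L,t)$ fraction of the money, and ties may be broken against her, then her rival can ensure that the labels of the rounds she wins sum to less than $t$.
\item If $t+t'\le W$, then $T(L,t)+T(L,t')\le1$. If $t$, $t'$ and all entries are integers and $t+t'=W+1$, then $T(L,t)+T(L,t')=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts are by induction on the length, and are immediate for the empty list. Write $T=T(L,t)$ and $\alpha=(h-\ell)/(1+h-\ell)$. Then $T=h(1-\alpha)$, $T-\alpha=\ell(1-\alpha)$, and $\alpha\le\min(T,1-T)$.

For part 1, scale so that $\beta+a=1$, and bid $\alpha$. After a loss the agent's fraction is $\beta/(1-\alpha)\ge h$. After a win it is $(\beta-\alpha)/(1-\alpha)\ge\ell$.

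For part 2, scale the total money to $1$, so that her budget is $\beta<T$. Let $x$ be her bid. If $x\le\alpha$, the rival can afford to match it and win, and her fraction becomes $\beta/(1-x)<h$. If $x>\alpha$, the rival bids $0$, and her fraction becomes $(\beta-x)/(1-x)<\ell$.

For part 3, let $h',\ell'$ be the arguments of $\varphi$ for $t'$. By induction, $h'\le1-\ell$ and $\ell'\le1-h$, with equalities in the integer case. Now use $\varphi(1-\ell,1-h)=1-\varphi(h,\ell)$ and monotonicity.
\end{proof}

By parts 1 and 3, the call in Lemma~\ref{lem:simple} can be replaced by bidding, if running time is ignored. We record this for Section~\ref{sec:nice}.

\begin{corollary}\label{cor:nocall}
From a position that is $k$-good for $t$, some strategy without calls secures $t$.
\end{corollary}

\subsection{Hardness of the First Bid}

\begin{lemma}\label{lem:gap}
Let $L$ consist of $q$ positive integers with sum $W$, let $t$ be an integer, and put $\gamma_q=1/(4^q\,q!)$.
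\begin{enumerate}
\item If $t\ge1$, then $T(L,t)\ge\frac1{q+1}$. If $t\le W$, then $T(L,t)\le\frac q{q+1}$.
\item If some subset of the entries sums to $t$, then $T(L,t+1)-T(L,t)\ge\gamma_q$. Otherwise $T(L,t+1)=T(L,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts hold for $q=0$, and we proceed by induction. For $t\ge1$ we have $T(L,t)\ge\varphi(\frac1q,0)=\frac1{q+1}$. The upper bound follows from Lemma~\ref{lem:thr}(3).

For part 2, let $h,\ell$ be the arguments of $\varphi$ for $t$, and let $h^+,\ell^+$ be those for $t+1$. If $t$ is not a subset sum of $L$, then neither $t$ nor $t-u$ is a subset sum of $L'$. Hence $h^+=h$ and $\ell^+=\ell$.

Otherwise, write the difference as $[\varphi(h^+,\ell)-\varphi(h,\ell)]+[\varphi(h^+,\ell^+)-\varphi(h^+,\ell)]$. Both terms are non-negative. If $t$ is a subset sum of $L'$, then $h^+-h\ge\gamma_{q-1}$, and $1-\ell\ge\frac1q$ by part 1. By (\ref{eq:d1}), the first term is at least $\gamma_{q-1}/(4q)=\gamma_q$. If $t-u$ is a subset sum of $L'$, then $\ell^+-\ell\ge\gamma_{q-1}$ and $h^+\ge\frac1q$. By (\ref{eq:d2}), the second term is at least $\gamma_q$.
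\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the NP-complete problem \textsc{Partition}: given positive integers with sum $2A$, decide whether some subset sums to $A$. Let $L$ consist of two entries equal to $2A+1$, followed by the given integers in non-increasing order. Let $q$ be its length. Its sum is $W=6A+2$, and $t_0=5A+2$ is a subset sum of $L$ exactly when the answer is yes. By Lemma~\ref{lem:gap}, it suffices to estimate $T(L,t)$ within $\gamma_q/5$ for $t=t_0$ and for $t=t_0+1$.

Fix one of these values of $t$. Note that $t\le W$. Create an item for each entry of $L$, and one more item of value $w=2t-1-W\ge4A+1$, which is the most valuable one. The total value is $2t-1$, so obtaining half of it means obtaining $t$. Give the agent entitlement $b=\frac12+\eta$, where $\eta=\gamma_q/10$, and give the rest to a single rival. The instance has polynomial size. Let $x$ be the first bid of a strategy that guarantees $t$.

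Label the rounds by $w$ followed by the entries of $L$. The rival always takes the most valuable remaining item, which is worth at least the label of the round. Thus the agent's value is at most the sum of the labels of the rounds she wins, and Lemma~\ref{lem:thr}(2) applies. Put $h=T(L,t)$. Since $t-w=W+1-t$, Lemma~\ref{lem:thr}(3) gives $T(L,t-w)=1-h$.

The rival may let her win the first round. Hence $(b-x)/(1-x)\ge1-h$, that is,
\[
h\ \ge\ \frac{1/2-\eta}{1-x}.
\]
As $h\le\frac q{q+1}$ and $\eta(2q+1)\le\frac12$, this implies $1-x\ge\frac12+\eta$. So the rival can also afford to match $x$ and win the first round. Hence
\[
h\ \le\ \frac{1/2+\eta}{1-x}.
\]
It follows that $\frac1{2(1-x)}$ is within $2\eta=\gamma_q/5$ of $h$.
\end{proof}

\section{A Nice Share}\label{sec:nice}

In this section we scale the agent's initial budget to $1$. Let $N=18\cdot6^4\cdot m$. A \emph{coin strategy} is a strategy in the reduced game that never calls and bids only multiples of $1/N$.

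\begin{definition}
For $k\le m$, let $C_k(v)$ be the largest value that a coin strategy secures from $((u_1,\dots,u_m),1,k)$. With the convention $u_0=\infty$, let
\[
H_k(v)=\min\Big(u_{k-1},\ \tfrac12(u_k+\dots+u_m)\Big).
\]
The \emph{coin share} is $CS(v,b)=\max(C_k(v),H_k(v))$ for $k=\lfloor1/b\rfloor\le m$, and it is $0$ for $k>m$.
\end{definition}

Both $C_k$ and $H_k$ are non-increasing in $k$, so $CS$ is non-decreasing in $b$. It depends only on the sorted values, so it is independent of the names of the items.

\subsection{Feasibility and Incentives}

\begin{proposition}\label{prop:cs-poly}
The coin share is computable in polynomial time, and a polynomial time strategy secures it from the initial position.
\end{proposition}

\begin{proof}
Coin strategies reach only $O(m\cdot N\cdot kN)$ positions. Backward induction over these positions computes $C_k(v)$ and an optimal coin strategy. To secure $H_k(v)$, bid $1$ in each of the first $k-1$ rounds. A win collects at least $u_{k-1}$. After $k-1$ losses we have $a=\beta=1$, and the agent calls.
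\end{proof}

\begin{proposition}\label{prop:cs-sm}
The coin share is self maximizing.
\end{proposition}

\begin{proof}
We may assume that $k\le m$. Let $G$ be the right side of (\ref{eq:sm}), attained by a bundle $S^*$. Thus $G\ge\max(C_k(v),H_k(v))$. Given a report $v'$ with sorted values $u'_r$, we need a bundle $S$ with $v'(S)\ge CS(v',b)$ and $v(S)\le G$.

Suppose that $CS(v',b)=C_k(v')$. View an optimal coin strategy for $v'$ as a map from histories of wins and losses to bids. It can also be used with $v$, where it secures at most $C_k(v)$. So in some play it wins a set $J$ of rounds with $\sum_{r\in J}u_r\le C_k(v)$. In this play, as in every play, $\sum_{r\in J}u'_r\ge C_k(v')$. Now remove the items one at a time. In round $r\in J$, put the best remaining item under $v'$ into $S$. In round $r\notin J$, discard the best remaining item under $v$. Then
\[
v'(S)\ge\sum_{r\in J}u'_r\ge C_k(v')\qquad\text{and}\qquad v(S)\le v(\items)-\sum_{r\notin J}u_r=\sum_{r\in J}u_r\le G .
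\]

Suppose instead that $CS(v',b)=H_k(v')$. Let $P$ and $P'$ be sets of $k-1$ best items under $v$ and under $v'$, respectively. Every single item of $P'$ is acceptable under $v'$. If $G\ge u_{k-1}$, take the item of $P'$ that is worst under $v$. Its value is at most $u_{k-1}$.

If $G<u_{k-1}$, then $S^*$ is contained in $D=\items\setminus P$, and $G\ge H_k(v)=\frac12v(D)$. So both $S^*$ and $D\setminus S^*$ have value at most $G$ under $v$. If $P'$ contains an item of $D$, take this item. Otherwise $P'=P$, and we take whichever of $S^*$ and $D\setminus S^*$ is better under $v'$. Its value under $v'$ is at least $\frac12v'(D)\ge H_k(v')$.
\end{proof}

\subsection{Domination}

We use two tools. The first says that a small slack in $a$ pays for the grid.

\paragraph{Rounding.} \emph{Let $L$ have at most $m$ entries. If a strategy without calls secures $t$ from $(L,\beta,a+\frac1{25})$, then a coin strategy secures $t$ from $(L,\beta,a)$.} To see this, simulate the given strategy, round each bid down to a multiple of $1/N$, and report the outcomes back to it. The rounded bids are affordable. The simulated losing bids exceed the real ones by at most $m/N<\frac1{25}$ in total, so the simulated play is legal.

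\paragraph{The endgame strategy.} Suppose that the agent has budget $\beta$ and still needs $t$. Let $f$ be the number of remaining entries that are at least $t$, and let $W$ be the sum of the other remaining entries. She bids $\beta$ on each of the $f$ entries. She then bids $\beta u/(2t)$ on each other entry $u$, until she has collected $t$. These bids are affordable, since both $u$ and the amount collected are below $t$. If she fails, her losing bids total at least $\beta\kappa$, where
\[
\kappa=f+\frac{\max(W-t,0)}{2t}.
\]

We will often use the endgame strategy when the list sums to at least $2k$ and the agent has just won its first entry $u_1\in(\frac34,1)$. Then $t=1-u_1<\frac14$, and all entries are at most $1-t$. So $W\ge(2k-1-f)+(f+1)t$, and therefore
\begin{equation}\label{eq:kappa}
f\le2k-1\quad\Longrightarrow\quad\kappa\ \ge\ f+2(2k-1-f)+\tfrac f2\ \ge\ 3k-\tfrac32 .
\end{equation}

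\begin{lemma}\label{lem:two}
If $L$ has at most $m$ entries, all below $1$ and with sum at least $4$, then a coin strategy secures $1$ from $(L,1,2)$.
\end{lemma}

\begin{proof}
The list has at least five entries. If $u_4+u_5\ge1$, bid $\frac12$ until the second win. At most three losses are allowed, so the agent wins two of the first five entries, which suffices. Assume from now on that $u_4+u_5<1$. In particular, at most four entries exceed $\frac12$.

\medskip\noindent\emph{Case A: $u_1>\frac34$ and $u_2+u_3\ge1$.} By rounding, it suffices to give a strategy without calls for $a=2+\frac1{25}$. Bid $\frac12+\frac1{25}$ in the first round.

After a loss, $a=\frac32$, and the agent bids $\frac12$. A second loss leads to a $1$-good position. A win leads to the position analyzed in Case 3 of Lemma~\ref{lem:simple} with $k=2$, which is $3$-good for $1-u_2$. In both cases Corollary~\ref{cor:nocall} applies.

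After a win in the first round, she uses the endgame strategy with $\beta=\frac{23}{50}$. We claim that $\kappa\ge\frac92$. This is clear for $f\ge5$, and it is (\ref{eq:kappa}) for $f\le3$. For $f=4$ we have $W\ge4-3(1-t)-(u_4+u_5)>3t$, so $\kappa\ge5$. As $\frac92\cdot\frac{23}{50}>2+\frac1{25}$, she cannot fail.

\medskip\noindent\emph{Case B: $u_1\le\frac34$ or $u_2+u_3<1$.} For $\delta=6^{-j}/(18m)$ with $j=0,\dots,4$, the five intervals $(\frac12+\frac\delta4,\ \frac12+\frac{3\delta}2]$ are disjoint. Fix $\delta$ for which the interval contains no entry. Note that $\delta$ is a multiple of $1/N$, and that $\frac16$ is a multiple of $\delta$.

Let $p(u)=\frac13$ for $u\in(\frac12,\frac12+\frac\delta4]$. For all other $u$, let $p(u)$ be $\frac23u$ rounded up to a multiple of $\delta$. The function $p$ is non-decreasing. The agent bids $p(u)$ on each entry $u$ until she reaches the target. There is one exception, treated below: $u_1>\frac34$, $u_2>\frac12$, and she wins the first round.

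Suppose that the exception does not occur. We check that her bid on an entry $u$ is affordable. This is clear if she has won nothing. Otherwise, recall that the entries she has won are at least $u$ each and sum to less than $1$.
\begin{itemize}
\item She has won one entry $y$. If $y\le\frac34$, both bids are at most $\frac12$. If $u\le\frac12$, they are at most $\frac23$ and $\frac13$. Otherwise $u_1>\frac34$, so $u_3<\frac12$ by the assumption of Case B. Then $y=u_1$ and $u=u_2$, which is the exception.
\item She has won two entries $y\ge z$. If $p(y)\le\frac13$, all three bids are at most $\frac13$. Otherwise $y>\frac12+\frac{3\delta}2$ by the choice of $\delta$, so $p(y)=\frac13+(i+1)\delta$ for an integer $i\ge1$. Then $\frac23z<\frac23-\frac23y<\frac13-i\delta$, so $p(u)\le p(z)\le\frac13-i\delta$. The three bids total at most $1$.
\item She has won at least three entries. Then $u<\frac13$, and the bids total at most $\frac23\cdot\frac43+m\delta<1$.
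\end{itemize}
If she missed the target, the lost entries would sum to more than $3$. We have $p(u)\ge\frac23u$ for all but at most four entries, and each of these falls short by at most $\delta/6$. So her losing bids would total more than $2-\delta$. This total is a multiple of $\delta$, so it would be at least $2$, which is not allowed.

In the exceptional case she switches to the endgame strategy, with $t=1-u_1<\frac14$ and $\beta=1-p(u_1)$. Here $\beta\ge\frac13$, and also $\beta\ge\frac{1+2t}3-\delta\ge\frac95t$, because $\delta\le\frac1{20}$. As $u_2\ge t$, we have $f\ge1$. If $f\ge6$, she wins within six bids of $\beta$, and this is a coin strategy. Suppose that $1\le f\le5$. Since $u_2+u_3<1$, the $f$ entries sum to at most $\max(1,f/2)$. Hence $W-t\ge3-\max(1,f/2)$, and
\[
\beta\kappa\ \ge\ \frac f3+\frac9{10}\Big(3-\max\big(1,\tfrac f2\big)\Big)\ \ge\ 2.1 .
\]
Rounding gives the required coin strategy.
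\end{proof}

\begin{lemma}\label{lem:coin}
Let $k\ge2$ be a multiple of $\frac12$. If $L$ has at most $m$ entries, all below $1$ and with sum at least $2k$, then a coin strategy secures $1$ from $(L,1,k)$.
\end{lemma}

\begin{proof}
We use induction on $2k$. The case $k=2$ is Lemma~\ref{lem:two}, so let $k\ge\frac52$.

If $u_1\le\frac34$, bid $\frac23u$ on each entry $u$ until the target is reached. Any two entries sum to at most $\frac32$, and after two wins that miss the target the entries are below $\frac12$. So the bids are affordable. Failure requires losing bids of more than $\frac23(2k-1)\ge k+\frac16$, and rounding applies.

If $u_1>\frac34$, bid $\frac12$. After a loss, use the induction hypothesis for $k-\frac12$. After a win, use the endgame strategy with $\beta=\frac12$. If $f\ge2k$, the agent wins within $2k$ bids of $\frac12$, and this is a coin strategy. Otherwise (\ref{eq:kappa}) gives $\beta\kappa\ge\frac32k-\frac34\ge k+\frac12$, and rounding applies.
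\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the coin share has all the stated properties. By Proposition~\ref{prop:cs-poly} and Lemma~\ref{lem:mech}, it is computable in polynomial time, and every agent has a polynomial time strategy that guarantees it in the mechanism. Running these strategies produces an acceptable allocation in polynomial time, so the share is feasible. It is nice by Proposition~\ref{prop:cs-sm}.

It remains to show that $CS\ge\frac12\hTPS$. We may assume that $\hTPS(v,b)>0$, so $k\le m$, and we scale $v$ so that $\hTPS(v,b)=2$. Let $r$ be the number of items of value at least $1$. Since the initial position is $k$-good for $1$, the other items have total value at least $2(k-r)$.
\begin{itemize}
\item If $r\ge k$, bidding $1$ wins one of the first $k$ rounds. So $C_k(v)\ge1$.
\item If $r=k-1$, then $H_k(v)\ge1$.
\item If $r\le k-2$, bid $1$ in the first $r$ rounds. If all of them are lost, apply Lemma~\ref{lem:coin} with $k-r$. So $C_k(v)\ge1$.
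\end{itemize}
By Proposition~\ref{prop:known}, the coin share is therefore $\frac12$-dominating.
\end{proof}

\section{Beyond Additive Valuations}

A call gives half of the remaining value to any subadditive agent, so it is natural to ask whether a feasible $\frac12$-dominating share exists for submodular, XOS or subadditive valuations. We have neither a proof nor a counterexample, as our bidding strategies rely on additivity. A positive answer would give $\frac12$-MMS allocations for equal entitlements. The best ratios known there are $\frac{10}{27}$ for submodular valuations~\cite{BUF23}, $\frac5{16}$ for XOS valuations~\cite{LS26}, and $\frac18$ for subadditive valuations~\cite{FF26}.

\end{document}
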